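\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Tur\'an problems with bounded matching number\\ in the whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Alon and Frankl determined the maximum number of edges in an $n$-vertex $K_{\ell+1}$-free graph with matching number at most $s$. For a general non-bipartite graph $F$ in place of the clique, the answer was known for fixed $s$ (Gerbner) and, when $\chi(F)\ge4$, for $s$ close to $n/2$ (Liu, Guo and Wang). We prove that if $\chi(F)\ge4$ and $n$ is large, then for every $s<n/2$,
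\[
\ex(n,\{F,M_{s+1}\})=\max\{\ex(2s+1,F),\ s(n-s)+\ex(s,\cF)\},
\]
where $\cF$ consists of the graphs obtained from $F$ by deleting an independent set. We also describe all extremal graphs. For $\chi(F)=3$ the same formula holds when $n-2s\ge n^{1-\delta}$ for some $\delta=\delta(F)>0$, and we show that no single $\delta$ works for all $F$. For $k$-uniform hypergraphs, we express the asymptotic answer for the expansion of any graph of chromatic number $\ell+1>k$, and for every $s$, as a maximum in $4\ell$ real variables. For Mubayi's family $\cK^k_{\ell+1}$ we find the exact answer for all $\ell\ge k$, large $n$ and $s\le n/(30k)$.
\end{abstract}

\section{Introduction}

Let $k\ge2$. A \emph{$k$-graph} $H$ consists of a vertex set $V(H)$ and a set of $k$-subsets of $V(H)$, called edges. We write $e(H)$ for the number of edges and $\nu(H)$ for the \emph{matching number}, the largest number of pairwise disjoint edges. The $k$-graph formed by $s+1$ disjoint edges is denoted by $M^k_{s+1}$. For a family $\cG$ of $k$-graphs, $\ex_k(n,\cG)$ is the largest number of edges in an $n$-vertex $k$-graph with no subgraph in $\cG$. We call $H$ \emph{$\ell$-partite} if $V(H)$ splits into $\ell$ parts, each meeting every edge at most once, and we let $t_k(n,\ell)$ be the largest number of edges in such a $k$-graph on $n$ vertices. For graphs we omit the index $k=2$.

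The following result combines the theorems of Tur\'an and of Erd\H os and Gallai~\cite{EG}. The case $n\ge3s+1$ was also obtained by Fu, Wang and Yang~\cite{FWY}.

\begin{theorem}[Alon and Frankl~\cite{AF}]\label{thm:af}
If $\ell\ge2$ and $n\ge2s+1$, then
\[
\ex(n,\{K_{\ell+1},M_{s+1}\})=\max\{t(2s+1,\ell),\ s(n-s)+t(s,\ell-1)\}.
\]
\end{theorem}

Both terms have analogues for any non-bipartite graph $F$. Let $\cF$ be the family of graphs $F-I$, where $I$ is an independent set of $F$. Consider the following $n$-vertex graphs.
\begin{enumerate}[label=(\Alph*)]
\item An $F$-free graph with $2s+1$ vertices and $\ex(2s+1,F)$ edges, together with isolated vertices.
\item An $\cF$-free graph with $s$ vertices and $\ex(s,\cF)$ edges, completely joined to an independent set of size $n-s$.
\end{enumerate}
Both have matching number at most $s$. The second is $F$-free, and so is the first once $2s+1\ge|V(F)|$.

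\begin{theorem}[Gerbner~\cite{Gerbner}]\label{thm:ger}
Fix $s$ and a graph $F$ with $\chi(F)\ge3$. For large $n$ we have $\ex(n,\{F,M_{s+1}\})=s(n-s)+\ex(s,\cF)$.
\end{theorem}

At the other end, Liu, Guo and Wang~\cite{LGW} proved that (A) is optimal if $\chi(F)\ge4$, $s$ is large and $s>(1/2-\beta)n$ for a small $\beta=\beta(F)>0$. They raised the problem of finding $\ex(n,\{F,M_{s+1}\})$ for all $s<n/2$. Our main result solves it for every $F$ with $\chi(F)\ge4$.

\begin{theorem}\label{thm:main}
Let $F$ be a graph with $\chi(F)\ge4$. There exists $n_0$ such that, for all $n\ge n_0$ and $1\le s<n/2$,
\begin{equation}\label{eq:formula}
\ex(n,\{F,M_{s+1}\})=\max\{\ex(2s+1,F),\ s(n-s)+\ex(s,\cF)\}.
\end{equation}
Moreover, every extremal graph has the form \textup{(A)} or \textup{(B)}.
\end{theorem}

Thus the problem reduces to ordinary Tur\'an numbers, and the reduction is exact even when these numbers are unknown. If $\chi(F)=\ell+1$, the two terms exchange places at $n=\bigl(\frac52-\frac2\ell+\frac1{2\ell-2}+o(1)\bigr)s$. If $F$ is color-critical, then Simonovits' theorem~\cite{Sim} turns \eqref{eq:formula} into the formula of Theorem~\ref{thm:af} for all large $s$ and all $n\ge2s+1$. Alon and Frankl had proved this for $n$ large in terms of $s$.

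For $3$-chromatic graphs the formula holds outside a short window near $s=n/2$, and a window of this kind is unavoidable.

\begin{theorem}\label{thm:three}
Let $F$ be a graph with $\chi(F)=3$. There exist $\delta>0$ and $n_0$ such that both conclusions of Theorem~\ref{thm:main} hold whenever $n\ge n_0$, $s\ge1$ and $n-2s\ge n^{1-\delta}$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $\eps>0$ there exist a graph $F$ with $\chi(F)=3$ and a constant $C$ such that \eqref{eq:formula} is false whenever $n$ is large and $C\le n-2s\le n^{1-\eps}$.
\end{theorem}

We now turn to $k\ge3$. Even with no second forbidden hypergraph, finding $\ex_k(n,M^k_{s+1})$ is the subject of the Erd\H os Matching Conjecture~\cite{Erdos65}, which Chi, Sun and Wang~\cite{CSW} recently proved for fixed $k$ and large $s$. The \emph{expansion} $F^{(k)}$ of a graph $F$ is obtained by adding $k-2$ private new vertices to each edge. The \emph{shadow} of a $k$-graph is the graph of all pairs contained in an edge. Mubayi's family $\cK^k_{\ell+1}$ consists of the $k$-graphs with at most $\binom{\ell+1}2$ edges whose shadow contains $K_{\ell+1}$. Mubayi~\cite{Mubayi} proved that $\ex_k(n,\cK^k_{\ell+1})=t_k(n,\ell)$, and Pikhurko~\cite{Pikhurko} obtained the same value for $K_{\ell+1}^{(k)}$ and large $n$.

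The problems in which $M^k_{s+1}$ is also forbidden were studied for fixed $s$ in~\cite{YZZ,ZWZ}. Liu, Guo and Wang~\cite{LGW} reached a linear range.

\begin{theorem}[Liu, Guo and Wang~\cite{LGW}]\label{thm:lgw}
If $\ell\ge k\ge3$ and $1\le s<\frac n{8(k-1)^{k-2}(\ell-1)^3}$, then $\ex_k(n,\cK^k_{\ell+1}\cup\{M^k_{s+1}\})=s\,t_{k-1}(n-s,\ell-1)$.
\end{theorem}

They also treated $K^{(k)}_{\ell+1}$ for large $s$, both in this range and near $s=n/k$, and they proposed a third construction for the values in between. We give an asymptotic answer for all $s$. Let $K_r(f)$ be the complete $r$-partite graph with parts of size $f$. For a graph $\Gamma$ with \emph{masses} $a:V(\Gamma)\to[0,\infty)$ and \emph{weights} $w:V(\Gamma)\to[0,1]$, put
\[
P(\Gamma,a,w)=\sum_Q\prod_{v\in Q}a(v),
\]
where $Q$ runs over the $k$-cliques of $\Gamma$ with $\sum_{v\in Q}w(v)\ge1$. Define
\[
\lambda_{k,\ell}(x)=\max\Bigl\{P(K_\ell(2),a,w):\ \sum_va(v)=1,\ \sum_va(v)w(v)\le x\Bigr\}.
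\]
The maximum exists because $P$ is upper semicontinuous in $(a,w)$.

\begin{theorem}\label{thm:asym}
Let $\ell\ge k\ge3$, and let $F$ be a graph with $\chi(F)=\ell+1$. Uniformly for $s\le n/k$,
\[
\ex_k(n,\{F^{(k)},M^k_{s+1}\})=\bigl(\lambda_{k,\ell}(s/n)+o(1)\bigr)n^k.
\]
The same holds with $\cK^k_{\ell+1}$ in place of $F^{(k)}$.
\end{theorem}

A \emph{vertex cover} is a set meeting every edge. Let $c_{k,\ell}(n,s)$ be the largest number of edges in an $n$-vertex $\ell$-partite $k$-graph with a vertex cover of size $s$. In Section~6 we express it as a maximum over three integer parameters.

\begin{theorem}\label{thm:exact}
Let $\ell\ge k\ge3$. There exists $n_0$ such that, for all $n\ge n_0$ and $1\le s\le n/(30k)$,
\[
\ex_k(n,\cK^k_{\ell+1}\cup\{M^k_{s+1}\})=c_{k,\ell}(n,s),
\]
and every extremal $k$-graph has a vertex cover of size $s$.
\end{theorem}

The matching condition is void for $s\ge n/k$, so this range is best possible up to the factor $30$.

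Like~\cite{AF}, we begin the graph proofs with the Tutte--Berge formula. Symmetrization need not preserve $F$-freeness, and we replace it by an average over the neighbourhoods of the vertices outside the Tutte--Berge set. For hypergraphs we use fractional covers, as in~\cite{AFHRRS,CLZ}, and a version of the symmetrization of Zykov~\cite{Zykov} and Motzkin and Straus~\cite{MS} that respects a second linear constraint. The division into vertices of large and small degree in Theorem~\ref{thm:exact} follows~\cite{LGW}.

Section~2 lists the tools. Theorems~\ref{thm:main} and~\ref{thm:three} are proved in Section~3, Theorem~\ref{thm:sharp} in Section~4, and Theorems~\ref{thm:asym} and~\ref{thm:exact} in Section~5. Section~6 contains remarks and open questions.

\section{Preliminaries}

For vertex sets $X,Y$ of a graph, $e(X)$ counts the edges inside $X$, $e(X,Y)$ counts the edges between $X$ and $Y$, and $d_X(v)$ counts the neighbours of $v$ in $X$. For a family $\cG$, let $\chi(\cG)$ be the least chromatic number of a member. We write $T(N,r)$ for the balanced complete $r$-partite graph on $N$ vertices, so $T(N,1)$ has no edges.

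\begin{theorem}[Tutte--Berge~\cite{Berge}]\label{thm:tb}
Every graph $G$ has a vertex set $A$ such that the components $C_1,C_2,\dots$ of $G-A$ satisfy $\nu(G)=|A|+\sum_i\floor{|C_i|/2}$.
\end{theorem}

\begin{theorem}[Erd\H os--Stone--Simonovits and stability; see~\cite{Sim}]\label{thm:ess}
Let $\cG$ be a finite family of graphs with $\chi(\cG)=r+1\ge2$. Then $\ex(N,\cG)=(1-1/r+o(1))N^2/2$. Every $\cG$-free $N$-vertex graph with $(1-1/r-o(1))N^2/2$ edges differs from a copy of $T(N,r)$ in $o(N^2)$ pairs.
\end{theorem}

\begin{theorem}[Erd\H os, Frankl and R\"odl~\cite{EFR}]\label{thm:efr}
For a fixed graph $F$, every $F$-free $n$-vertex graph can be made $K_{\chi(F)}$-free by deleting $o(n^2)$ edges.
\end{theorem}

We also use the K\H ov\'ari--S\'os--Tur\'an bound $\ex(N,K_{f,f})=O(N^{2-1/f})$. Finally, if only $o(N^2)$ pairs are missing between $r$ disjoint sets of size $\Omega(N)$, then these sets span a copy of $K_r(f)$, as a random choice of vertices shows.

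The next three lemmas are standard. The first uses the vertex-copying idea of~\cite{Sim}, which also appears in~\cite{LGW}, and the second is Erd\H os' maximum degree argument for Tur\'an's theorem.

\begin{lemma}\label{lem:marginal}
Let $\cG$ be a finite family with $\chi(\cG)=r+1\ge2$. For large $N$, the difference $\ex(N+1,\cG)-\ex(N,\cG)$ is nonnegative and at least $(1-1/r-o(1))N$.
\end{lemma}

\begin{proof}
Let $f$ be the largest order of a member of $\cG$, and take an extremal graph on $N$ vertices. By Theorem~\ref{thm:ess}, some $f$ vertices in one part of the approximating Tur\'an graph have at least $(1-1/r-o(1))N$ common neighbours. Join a new vertex to all their common neighbours. A copy of a member of $\cG$ through the new vertex misses one of the $f$ chosen vertices, which could replace it. So the new graph is $\cG$-free.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $\ell\ge2$ and $\rho=1-\frac1{\ell-1}$. If a $K_{\ell+1}$-free graph on $N$ vertices has $d$ vertices spanning no $K_\ell$, then it has at most $\max_{d\le z\le N}\{z(N-z)+\rho z^2/2\}$ edges.
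\end{lemma}

\begin{proof}
Let $z$ be the larger of $d$ and the maximum degree. Either the given set or a largest neighbourhood is a $K_\ell$-free set of size $z$. It spans at most $\rho z^2/2$ edges by Tur\'an's theorem, and each other vertex has degree at most $z$.
\end{proof}

\begin{lemma}\label{lem:rich}
For all $r,f\ge1$ and $0<\eta<1$ there exist $K\ge2f$ and $0<\gamma<1$ with the following property. Let $V_1,\dots,V_r$ be nonempty vertex sets in a graph. If each of $K$ vertices has at least $\eta|V_i|$ neighbours in every $V_i$, then some $f$ of them have at least $\gamma|V_i|$ common neighbours in every $V_i$.
\end{lemma}

\begin{proof}
Put $K=\lceil2f\eta^{-r}\rceil$ and choose $v_i\in V_i$ independently and uniformly. On average, at least $2f$ of the $K$ vertices are adjacent to all of $v_1,\dots,v_r$. Hence at least $f$ of them are, with probability at least $f/K$. Some fixed $f$-set is therefore complete to $\{v_1,\dots,v_r\}$ with probability at least $\gamma=f/(K\binom Kf)$. This probability is the product of the proportions of its common neighbours in the sets $V_i$.
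\end{proof}

For hypergraphs we need the following consequence of weak regularity and linear programming duality. It is Lemma~3.2 of~\cite{CLZ}, supplemented by the choice $w\equiv1/k$ when $\nu(H)$ is close to $n/k$.

\begin{lemma}[Cao, Liu and Zhang~\cite{CLZ}]\label{lem:cover}
For fixed $k$, every $n$-vertex $k$-graph $H$ admits $w:V(H)\to[0,1]$ with $\sum_vw(v)\le\nu(H)+o(n)$ such that all but $o(n^k)$ edges have total weight at least $1$.
\end{lemma}

A \emph{fractional matching} assigns nonnegative values to the edges so that the \emph{load} of each vertex, the sum over the edges containing it, is at most $1$. Its size is the sum of all values.

\begin{lemma}\label{lem:round}
If an $n$-vertex $k$-graph $H$ has a fractional matching of size $\tau$ with all values $O(n^{1-k})$, then $\nu(H)\ge\tau-o(n)$.
\end{lemma}

\begin{proof}
Take $w$ from Lemma~\ref{lem:cover}. The edges of weight at least $1$ contribute at most $\sum_vw(v)$ to $\tau$, and the others contribute $o(n)$.
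\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:three}}

Write $\chi(F)=\ell+1\ge3$, $f=|V(F)|$ and $\rho=1-\frac1{\ell-1}$. Note that $\chi(\cF)=\ell$, so $\ex(s,\cF)=(\rho+o(1))s^2/2$. Put $\eta=1/(20f)$. Apply Lemma~\ref{lem:rich} with parameters $\ell-1$, $f$ and $\eta/2$ to obtain $K$ and $\gamma$, and set
\[
\delta=\frac1{K+2}<\frac1f.
\]
We shall repeatedly use the following observation: if every set of at most $f$ vertices in $W$ has at least $f$ common neighbours outside $W$ in an $F$-free graph, then $W$ spans no member of $\cF$.

Consider any sequence of extremal $\{F,M_{s+1}\}$-free graphs $G$ with $n\to\infty$ and $1\le s<n/2$. If $\ell=2$, assume also that $n-2s\ge n^{1-\delta}$. It suffices to find a subsequence consisting of graphs of the form (A) or (B). All asymptotic notation refers to the sequence, and we pass to subsequences freely.

Take $A$ and $C_1,C_2,\dots$ from Theorem~\ref{thm:tb}, with $C_1$ largest. Put
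\[
a=|A|,\qquad t=s-a,\qquad R=V(G)\setminus A,\qquad b=|R|=n-a,
\]
and let $m$ be the number of non-adjacent pairs between $A$ and $R$. Since $\sum_i\floor{|C_i|/2}\le t$, the graph $G[R]$ has maximum degree at most $2t$, at most $3t$ non-isolated vertices and at most $t(2t+1)$ edges. By construction (B),
\begin{equation}\label{eq:lower}
e(G)=ab-m+e(A)+e(R)\ge s(n-s)+\ex(s,\cF).
\end{equation}

If $s$ is bounded, then \eqref{eq:lower} forces $t=0$ and $m=O(1)$. Hence $G[A]$ is $\cF$-free, and \eqref{eq:lower} shows that $G$ has the form (B). From now on $s\to\infty$, so construction (A) also gives $e(G)\ge\ex(2s+1,F)$.

\begin{lemma}\label{lem:dichotomy}
Along a subsequence, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $n\le(5/2+o(1))s$ and $|C_1|\ge2s-o(s)$;
\item $t=o(s)$ and $m=o(ab)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $ab\le(s-t)n$ and $e(A)+e(R)\le4s^2$, inequality \eqref{eq:lower} gives $tn+m\le5s^2$. This proves (ii) if $n/s\to\infty$. So assume that $n/s\to c\in[2,\infty)$ and $a/s\to\alpha$.

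Choosing one vertex from each odd component of $G[R]$ leaves at most $2t$ vertices of $R$ unchosen. Hence there is a set $B\subseteq R$ of size $n-2s+a$ with at most one vertex in each component. The set $B$ is independent, and $e(B,R\setminus B)\le n$. Let $G_0$ be a $K_{\ell+1}$-free graph obtained from $G$ by Theorem~\ref{thm:efr}. Let $d$ be the largest number of neighbours in $A$ of a vertex of $B$ in $G_0$, and assume that $d/s\to\theta\le\alpha$. These $d$ neighbours span no $K_\ell$ in $G_0$. Put $N=2-\alpha$. Applying Lemma~\ref{lem:degree} to $G_0-B$, we obtain
\begin{equation}\label{eq:upper}
\limsup\frac{e(G)}{s^2}\le(c-N)\theta+\max_{\theta\le z\le N}\Bigl\{z(N-z)+\frac{\rho z^2}2\Bigr\}.
\end{equation}
The function in braces is concave. Its unrestricted maximum is $(1-1/\ell)N^2/2$, attained at $z_0=(1-1/\ell)N$. Let $h(z)=z(c-z)+\rho z^2/2$, which is strictly increasing on $[0,1]$. By the two constructions, the left side of \eqref{eq:upper} is at least $\max\{2-2/\ell,h(1)\}$.

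Suppose that $\alpha\ge z_0$. The right side of \eqref{eq:upper} is at most $h(\max\{\theta,z_0\})$, and $\max\{\theta,z_0\}\le\alpha\le1$. Therefore $\alpha=1$. Now $z_0<1$, so $\theta=1$ as well. Thus $t=o(s)$, and all but $o(s)$ vertices of $A$ form a $K_\ell$-free set in $G_0$. It follows that $e(A)\le\rho s^2/2+o(s^2)$, and \eqref{eq:lower} gives $m=o(s^2)$. This is (ii).

Suppose that $\alpha<z_0$, that is, $\alpha<\alpha_0:=\frac{2\ell-2}{2\ell-1}$. The right side of \eqref{eq:upper} is at most
\[
E(\alpha)=(c-2+\alpha)\alpha+(1-1/\ell)(2-\alpha)^2/2.
\]
The function $E$ is strictly convex, $E(0)=2-2/\ell$, and $E(\alpha_0)=h(\alpha_0)<h(1)$. Hence $\alpha=0$ and $h(1)\le2-2/\ell$. The latter inequality gives $c\le3-2/\ell-\rho/2\le5/2$. Tur\'an's theorem, applied to each $G_0[C_i]$, now yields
\[
(4-o(1))s^2\le\sum_i|C_i|^2\le|C_1|\sum_i(|C_i|-1)+n\le2s|C_1|+n.
\]
This is (i).
\end{proof}

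\begin{lemma}\label{lem:caseA}
In case (i), $G$ has the form \textup{(A)} for large $n$.
\end{lemma}

\begin{proof}
Let $r=s-\floor{|C_1|/2}$. Then $r=o(s)$ and $a+\sum_{i\ge2}\floor{|C_i|/2}\le r$. The number of edges not contained in $A\cup C_1$ is at most
\[
r(n-|C_1|)+r(2r+1)\le(1/2+o(1))sr.
\]
On the other hand, $2s-o(s)\le|A\cup C_1|\le2s+1-r$, so Lemma~\ref{lem:marginal} gives
\[
\ex(2s+1,F)\ge e(A\cup C_1)+(1-o(1))sr.
\]
Since $e(G)\ge\ex(2s+1,F)$, we must have $r=0$. Thus every edge lies in $C_1$, and $|C_1|\le2s+1$.
\end{proof}

\begin{lemma}\label{lem:caseB}
In case (ii), $G$ has the form \textup{(B)} for large $n$.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices of $A$ with at least $b/(2f)$ non-neighbours in $R$. Then $|X|\le2fm/b=o(a)$, and $G[A\setminus X]$ is $\cF$-free. Hence $e(A)\le\rho a^2/2+o(a^2)$. Since $ab\le s(n-s)$ and $e(R)=o(a^2)$, inequality \eqref{eq:lower} gives $e(A)\ge\rho a^2/2-o(a^2)$. By Theorem~\ref{thm:ess}, $G[A]$ differs in $o(a^2)$ pairs from a copy of $T(a,\ell-1)$, with parts $A_1,\dots,A_{\ell-1}$. Define
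\[
\Xi=e(A)-\ex(a,\cF),\qquad Y=\{v\in A:d_A(v)\ge(\rho+\eta)a\},\qquad y=|Y|.
\]
Then $\Xi=o(a^2)$ and $y=o(a)$. Write $m=m_Y+m_0$, where $m_Y$ counts the non-adjacent pairs between $Y$ and $R$.

Let $\mu=(\rho-\eta)a$ if $\ell\ge3$, and $\mu=0$ if $\ell=2$. By Lemma~\ref{lem:marginal},
\begin{equation}\label{eq:mu}
\ex(N+1,\cF)-\ex(N,\cF)\ge\mu\qquad\text{for }N\ge(1-\eta/2)a.
\end{equation}
Put $D=b-a+\mu=n-2s+2t+\mu$. If $\ell\ge3$, then $D\ge(\rho-\eta)b\ge n/6$. So in every case
\[
n^{1-\delta}\le D\le b.
\]

Let $U$ be the set of vertices of $R$ with at most $\gamma a/(2f\ell)$ non-neighbours in $A$, and let $\bar U=R\setminus U$. Each vertex of $\bar U$ has $\Omega(a)$ non-neighbours in $A\setminus Y$. Hence $|\bar U|=O(m_0/a)=o(b)$, and
\begin{equation}\label{eq:atypical}
(y+2t)|\bar U|\le o(1)\,m_0.
\end{equation}

We first bound $\Xi$ from below. If $\ell\ge3$, then $e(R)\le3t^2\le tD/4$. If $\ell=2$, then any $2f$ vertices of $U$ have $f$ common neighbours in $A$, so $G[U]$ is $K_{f,f}$-free. It has at most $3t$ non-isolated vertices, so $e(U)=O(t^{2-1/f})\le tD/4$, because $\delta<1/f$. With \eqref{eq:atypical}, both cases give $e(R)\le tD/4+o(1)m_0$. Moreover, \eqref{eq:mu} gives
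\[
s(n-s)+\ex(s,\cF)-ab-\ex(a,\cF)\ge t(n-2s+t+\mu)\ge tD/2.
\]
Substituting these estimates in \eqref{eq:lower}, we obtain
\begin{equation}\label{eq:Xi}
\Xi\ge m_Y+(1-o(1))m_0+tD/4.
\end{equation}

\medskip\noindent\textbf{Claim 1.} If $W\subseteq A$ and $G[A\setminus W]$ is $\cF$-free, then $\Xi\le(a-\mu)|W\cap Y|+2\eta a|W\setminus Y|$.

\medskip
If $|W|\le\eta a/2$, then \eqref{eq:mu} gives $\Xi\le\sum_{v\in W}(d_A(v)-\mu)$, which implies the claim. Otherwise the right side is at least $\eta^2a^2$, since $a-\mu\ge2\eta a$, whereas $\Xi=o(a^2)$.

\medskip\noindent\textbf{Claim 2.} Only $O(y^f)$ vertices of $U$ have at least $K$ neighbours in $Y$. Moreover, $e(Y,U)\le Kb+O(yb^{1-1/f})$.

\medskip
Call an $f$-subset of $Y$ \emph{rich} if it has at least $\gamma|A_i|$ common neighbours in every $A_i$. Each vertex of $Y$ has at least $\eta a-1\ge\eta|A_i|/2$ neighbours in every $A_i$. By Lemma~\ref{lem:rich}, every $K$-subset of $Y$ contains a rich set.

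A rich set has fewer than $f$ common neighbours in $U$. Otherwise, take $f$ of them. As $|A_i|\ge a/\ell$, at least $\gamma a/(2\ell)$ vertices in every $A_i$ are adjacent to these $f$ vertices and to the whole rich set. These vertices span a copy of $K_{\ell-1}(f)$. So $G$ contains $K_{\ell+1}(f)$, and hence $F$, a contradiction.

If $u\in U$ and $d_Y(u)\ge K$, then by double counting the neighbourhood of $u$ contains at least $\binom{d_Y(u)}f/\binom Kf$ rich sets. Consequently
\[
\sum_{u\in U:\ d_Y(u)\ge K}d_Y(u)^f=O(y^f).
\]
The first assertion follows at once, and the second follows from H\"older's inequality.

\medskip\noindent\textbf{Claim 3.} $y=O(n^\delta)$.

\medskip
Apply Claim~1 with $W=X\cup Y$. Since $|X\setminus Y|\le2fm_0/b$ and $a\le b$, we get $\Xi\le(a-\mu)y+m_0/5$. Also $m_Y\ge yb-e(Y,U)-y|\bar U|$. Combining these with \eqref{eq:atypical}, \eqref{eq:Xi} and Claim~2 gives
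\[
yD\le e(Y,U)\le Kb+O(yb^{1-1/f})\le Kn+o(1)\,yD.
\]
Hence $y=O(n/D)=O(n^\delta)$, proving the claim.

\medskip
We now average Claim~1 over the neighbourhoods in $Y$. For $P\subseteq Y$, let $U_P$ be the set of vertices of $U$ whose neighbourhood in $Y$ is exactly $P$. Call $P$ \emph{popular} if $|U_P|\ge2f$. Let $U^*$ be the union of the sets $U_P$ with $P$ popular, and put $b^*=|U^*|$. There are at most $(y+1)^K$ sets $P$ with $|P|<K$. Thus Claims~2 and~3 give
\[
|U\setminus U^*|=O((y+1)^K)=O(n^{K\delta})=o(D),
\]
because $K\delta<1-\delta$. In particular, $b^*=(1-o(1))b$ and
\begin{equation}\label{eq:bstar}
a-\mu=b-D\le b^*+|\bar U|-D/2.
\end{equation}

For a popular $P$, let $X_P$ be the set of vertices of $A\setminus Y$ with at least $|U_P|/(2f)$ non-neighbours in $U_P$, and let $W_P=(Y\setminus P)\cup X_P$. Any at most $f$ vertices of $A\setminus W_P$ have at least $|U_P|/2\ge f$ common neighbours in $U_P$. Hence Claim~1 applies to $W_P$. Summing over the popular sets $P$, we have
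\[
\sum_P|U_P|\,|X_P|\le2fm_0\qquad\text{and}\qquad m^*:=\sum_P|U_P|\,|Y\setminus P|\le\min\{m_Y,\,yb^*\}.
\]
Take the average of the inequalities in Claim~1 with coefficients $|U_P|/b^*$. By \eqref{eq:bstar},
\[
\Xi\le\frac{(a-\mu)m^*}{b^*}+\frac{4\eta fa}{b^*}\,m_0\le m^*-\frac{Dm^*}{2b^*}+y|\bar U|+\frac{m_0}4.
\]
Comparing this with \eqref{eq:Xi} and using \eqref{eq:atypical}, we conclude that
\[
(m_Y-m^*)+\frac{Dm^*}{2b^*}+\Bigl(\frac34-o(1)\Bigr)m_0+\frac{tD}4\le0.
\]
Each of the four terms is nonnegative, so $t=0$ and $m=0$. Thus $|A|=s$, and $R$ is an independent set completely joined to $A$. It follows that $G[A]$ is $\cF$-free, and \eqref{eq:lower} gives $e(A)=\ex(s,\cF)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:three}]
The case of bounded $s$ and Lemmas~\ref{lem:dichotomy}--\ref{lem:caseB} show that, for large $n$, every extremal graph has the form (A) or (B). This gives the upper bound in \eqref{eq:formula}. The two constructions give the lower bound; if $2s+1<f$, only (B) is needed, since the second term is then the larger one.
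\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

Fix an integer $i\ge3$ with $1/i<\eps$. Let $S$ be the double star with two adjacent centres, each of degree $i+1$. Let $F$ be obtained by completely joining $S$ to an independent set $I$ of size $i+2$. Then $\chi(F)=3$ and $S\in\cF$. We first bound both terms in \eqref{eq:formula}.

\begin{lemma}\label{lem:terms}
We have $\ex(N,S)\le iN$ and $\ex(N,F)\le N^2/4+O(N)$.
\end{lemma}

\begin{proof}
A graph with more than $iN$ edges has a subgraph with average degree greater than $2i$ and minimum degree greater than $i$. In it, take a vertex $u$ of degree at least $2i+1$ and a neighbour $v$ of $u$. Choose $i$ further neighbours of $v$, and then $i$ further neighbours of $u$. This gives a copy of $S$.

Now let $G$ be an extremal $F$-free graph on $N$ vertices, and put $f=|V(F)|$ and $\eta=1/(20f)$. By Lemma~\ref{lem:marginal}, its minimum degree is at least $(1/2-o(1))N$. Let $V_1,V_2$ form a maximum cut. By Theorem~\ref{thm:ess}, both parts have size $(1/2+o(1))N$, and $o(N^2)$ pairs between them are missing. A vertex with at least $\eta N$ neighbours in its own part has at least as many in the other part. There are only $O(1)$ such vertices, since otherwise Lemma~\ref{lem:rich} yields a copy of $K_3(f)$. Every other vertex has at most $2\eta N$ non-neighbours in the opposite part. So these other vertices span no copy of $S$ inside either part, and $e(G)\le N^2/4+O(N)+iN$.
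\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $z$ be the least integer with $\binom zi\ge n$, so $z=O(n^{1/i})$. Take disjoint sets $A_0,Z,R$ of sizes $s-z$, $z$ and $n-s$. Define $G$ as follows. Place a matching with $\floor{|A_0|/2}$ edges in $A_0$, and join $A_0$ completely to $Z\cup R$. Join each vertex of $R$ to an $i$-subset of $Z$, using distinct subsets for distinct vertices. Since $A_0\cup Z$ is a vertex cover, $\nu(G)\le s$.

Suppose that $G$ contains $F$. If two vertices of $I$ lie in $A_0$, then no vertex of $S$ does, because $G[A_0]$ is a matching. Then $S\subseteq G[Z\cup R]$, which is impossible, as every edge of that graph has an end of degree $i$. So at least $i+1$ vertices of $I$ lie in $Z\cup R$. Every vertex of $S$ outside $A_0$ is adjacent to all of them and therefore lies in $Z$. Any $i$ vertices of $Z$ have at most one common neighbour in $Z\cup R$, so $S$ has at most $i-1$ vertices in $Z$. As $Z$ is independent, one centre of $S$ lies in $A_0$. This centre has at most $1+(i-1)$ neighbours in $S$, a contradiction.

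Thus $G$ is $F$-free. If $0<n-2s\le n^{1-\eps}$, then $z(n-2s+z)=o(n)$, and hence
\[
e(G)=s(n-s)-z(n-2s+z)+i(n-s)+\floor{\frac{s-z}2}\ge s(n-s)+\Bigl(i+\frac12-o(1)\Bigr)s.
\]
By Lemma~\ref{lem:terms}, this exceeds $s(n-s)+\ex(s,\cF)$. It also exceeds $\ex(2s+1,F)\le s^2+O(s)$ once $n-2s\ge C$ for a large constant $C$.
\end{proof}

\section{Proof of Theorems~\ref{thm:asym} and~\ref{thm:exact}}

Throughout this section $\ell\ge k\ge3$ are fixed. A $k$-graph is $\cK^k_{\ell+1}$-free exactly when its shadow is $K_{\ell+1}$-free. We use the following form of K\"onig's theorem: if a $K_{\ell+1}$-free graph has a bipartite complement, then its vertices split into at most $\ell$ independent sets of size at most two. In other words, it is a subgraph of $K_\ell(2)$.

\begin{lemma}\label{lem:sym}
Let $\Gamma$ be a $K_{\ell+1}$-free graph with masses $a$ and weights $w$ such that $\sum_va(v)=1$ and $\sum_va(v)w(v)\le x$. Then $P(\Gamma,a,w)\le\lambda_{k,\ell}(x)$.
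\end{lemma}

\begin{proof}
Keep $\Gamma$ and $w$ fixed. Among all $a$ satisfying the two constraints, choose one that maximizes $P$ and, subject to this, has smallest support. Delete the vertices outside the support.

Non-adjacent vertices have different weights. Indeed, if their weights were equal, we could transfer mass between them. Since $P$ is affine along such a transfer, one of the two masses could be made zero without decreasing $P$.

Suppose that $v$ has non-neighbours $u,u'$ with $w(u)>w(v)>w(u')$. Write $w(v)=\theta w(u)+(1-\theta)w(u')$ with $0<\theta<1$. Add $\theta\tau$ to $a(u)$, add $(1-\theta)\tau$ to $a(u')$, and subtract $\tau$ from $a(v)$. Both constraints are preserved. No clique contains $v$ together with $u$ or $u'$. Therefore $P$ is a polynomial in $\tau$ of degree at most two, with a nonnegative coefficient of $\tau^2$. Its maximum is attained at an end of the interval on which the masses are nonnegative. There the support is smaller, a contradiction.

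Hence the non-neighbours of each vertex are either all lighter or all heavier than it. Every non-edge joins a vertex of the first kind to one of the second kind, so the complement of $\Gamma$ is bipartite. Thus $\Gamma\subseteq K_\ell(2)$. Adding edges and vertices of mass zero does not decrease $P$.
\end{proof}

\begin{lemma}\label{lem:symcover}
An $n$-vertex $\cK^k_{\ell+1}$-free $k$-graph $H$ with a vertex cover $S$ has at most $c_{k,\ell}(n,|S|)$ edges.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the shadow of $H$, and let $w$ be the indicator function of $S$. Consider nonnegative integer masses with total $|S|$ on $S$ and total $n-|S|$ outside $S$. For $a\equiv1$ we have $P\ge e(H)$. Choose a maximizer of $P$ with smallest support. As in the preceding proof, non-adjacent vertices of the support have different weights, so the support induces a subgraph of $K_\ell(2)$. Replace each vertex $v$ by $a(v)$ copies. The $k$-cliques containing a copy of a vertex of $S$ form an $\ell$-partite $k$-graph with $P$ edges and a vertex cover of size $|S|$.
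\end{proof}

\subsection{Proof of Theorem~\ref{thm:asym}}

\begin{proof}
For the lower bound, take optimal $a,w$ for $x=s/n$. Replace each vertex $v$ of $K_\ell(2)$ by $\floor{a(v)n}$ copies of weight $w(v)$, and pad with isolated vertices. Take as edges the $k$-cliques of weight at least $1$. The total weight is at most $s$, so the matching number is at most $s$. The shadow is $\ell$-partite, so neither $F^{(k)}$ nor a member of $\cK^k_{\ell+1}$ occurs. There are $\lambda_{k,\ell}(x)n^k-O(n^{k-1})$ edges.

Since $K^{(k)}_{\ell+1}\in\cK^k_{\ell+1}$, it suffices to prove the upper bound for an $F^{(k)}$-free $k$-graph $H$ with $\nu(H)\le s$. Delete every edge containing a pair that lies in at most $(|V(F)|+k\,e(F))n^{k-3}$ edges of $H$. This removes $O(n^{k-1})$ edges. The remaining shadow is $F$-free, because a copy of $F$ in it would extend greedily to $F^{(k)}$ in $H$. By Theorem~\ref{thm:efr}, deleting a further $o(n^k)$ edges makes the shadow $K_{\ell+1}$-free. Apply Lemma~\ref{lem:cover}, and then Lemma~\ref{lem:sym} with $a\equiv1/n$. This gives
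\[
e(H)\le\bigl(\lambda_{k,\ell}(s/n+o(1))+o(1)\bigr)n^k.
\]

It remains to check that $\lambda_{k,\ell}(x+\xi)\le\lambda_{k,\ell}(x)+k\xi$ for $\xi>0$. Take optimal $a,w$ for $x+\xi$, with value $P$. Each clique counted has weight at least $1$, so $P\le\sum_va(v)w(v)\le x+\xi$. Put $\theta=\xi/(x+\xi)$, and move a fraction $\theta$ of the mass of each vertex to a new isolated vertex of weight zero. The new weighted sum is at most $x$. By Lemma~\ref{lem:sym}, $\lambda_{k,\ell}(x)\ge(1-\theta)^kP\ge P-k\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

Let $s\le n/(30k)$, write $c(j)=c_{k,\ell}(n,j)$, and put
\[
D_1=t_{k-1}(n,\ell-1),\qquad D_2=t_{k-2}(n,\ell-2),
\]
where $t_1(n,r)=n$. By Zykov's theorem~\cite{Zykov}, a $K_{\ell-1}$-free graph on at most $n$ vertices has at most $D_2$ cliques of size $k-2$. So every pair lies in at most $D_2$ edges of an $n$-vertex $\cK^k_{\ell+1}$-free $k$-graph. Moreover, $nD_2/D_1\to(k-1)\bigl(\frac{\ell-1}{\ell-2}\bigr)^{k-2}<3(k-1)$. For large $n$ it follows that
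\begin{equation}\label{eq:codeg}
D_2\le3kD_1/n\qquad\text{and}\qquad(s+1)D_2\le0.1D_1.
\end{equation}

\begin{lemma}\label{lem:increment}
For $0\le j<s$ we have $c(j+1)\ge c(j)+0.8D_1$.
\end{lemma}

\begin{proof}
Using the cover as one part gives $c(j)\ge j\,t_{k-1}(n-j,\ell-1)\ge j(D_1-jD_2)$ for every $j$. In particular, $c(1)\ge0.8D_1$. For $j\ge1$, take a $k$-graph attaining $c(j)$, with cover $S$. Some $u\in S$ has degree at least $D_1-jD_2$, while any $v\notin S$ has degree at most $jD_2$. Delete $v$ and add a copy of $u$ to the part containing $u$. The result is $\ell$-partite, has a cover of size $j+1$, and has gained at least $D_1-(2j+1)D_2\ge0.8D_1$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The lower bound $c(s)$ is immediate. Consider a sequence of extremal $k$-graphs $H$ with $n\to\infty$. By Lemma~\ref{lem:symcover}, it suffices to find a subsequence of $k$-graphs with a vertex cover of size at most $s$. Let $L$ be the set of vertices of degree at least $0.4D_1$.

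\medskip\noindent\textbf{Claim.} Let $L'\subseteq L$ with $|L'|\le s+1$, and let $W$ be a set of $o(n)$ vertices disjoint from $L'$. Then $H-W$ has a matching of size $|L'|$.

\medskip
By \eqref{eq:codeg}, each $v\in L'$ lies in a family $E_v$ of at least $0.29D_1$ edges avoiding $W\cup(L'\setminus\{v\})$. Form a random set $Z$ by taking each vertex outside $L'\cup W$ independently with probability $1/(200k)$. Changing the status of one vertex changes the number of edges of $E_v$ inside $Z\cup\{v\}$ by at most $n^{k-2}$. By the bounded differences inequality, we may therefore fix $Z$ with $|Z|\le n/(100k)$ such that this number is $\Omega(n^{k-1})$ for every $v\in L'$.

At least $0.29D_1-|Z|D_2\ge0.26D_1$ edges of each $E_v$ avoid $Z$. Spread a total value of $1$ evenly over them. Each vertex outside $L'$ receives load at most $(s+1)D_2/(0.26D_1)<1$. By Lemma~\ref{lem:round}, these edges contain a matching covering all but $o(n)$ vertices of $L'$. The remaining vertices of $L'$ can be covered greedily using $Z$. This proves the claim.

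\medskip
The claim shows that $j:=|L|\le s$. Let $m=e(H-L)$. By Lemmas~\ref{lem:symcover} and~\ref{lem:increment},
\[
c(s)\le e(H)\le c(j)+m\le c(s)-0.8D_1(s-j)+m.
\]
Hence
\begin{equation}\label{eq:mlarge}
s-j\le m/(0.8D_1).
\end{equation}

Suppose first that $m=\Omega(n^k)$ along a subsequence. Each $v\in L$ lies in at least $0.3D_1$ edges containing no other vertex of $L$. Spread a total value of $1$ evenly over them, and give each edge of $H-L$ the value $1/(0.75D_1)$. Every vertex outside $L$ has load at most $0.1/0.3+0.4/0.75<1$. Lemma~\ref{lem:round} gives $s-j\ge m/(0.75D_1)-o(n)$, contradicting \eqref{eq:mlarge}.

So $m=o(n^k)$. Suppose that $m>0$, and let $h=\lceil m/(0.75D_1)\rceil=o(n)$ and $r=\nu(H-L)\ge1$. At most $r$ vertices have degree greater than $krD_2$ in $H-L$, since $r+1$ such vertices would extend greedily to $r+1$ disjoint edges. Every edge of $H-L$ avoiding these vertices meets the $kr$ vertices of a maximum matching. Thus
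\[
m\le0.4D_1r+k^2r^2D_2.
\]
If $r<h$, this gives $m\le(0.4+o(1))D_1r<m$, which is absurd. Hence $H-L$ has a matching of size $h$. Applying the claim with $L'=L$ and with $W$ its vertex set, we get $j+h\le s$. This again contradicts \eqref{eq:mlarge}. Therefore $m=0$, and $L$ is a vertex cover.
\end{proof}

\section{Concluding remarks}

The number $c_{k,\ell}(n,s)$ can be made more explicit. Let the parts have sizes $p_1,\dots,p_\ell$, and let $q_i$ vertices of the $i$th part lie outside the cover. The largest possible number of edges is then $\sigma_k(p_1,\dots,p_\ell)-\sigma_k(q_1,\dots,q_\ell)$, where $\sigma_k$ is the elementary symmetric polynomial of degree $k$. For fixed $q_i+q_j$, the second term is a nondecreasing function of $q_iq_j$. So we may assume that at most one part meets both the cover and its complement. Similarly, the parts inside the cover may be balanced, and so may the parts outside it. This leaves three parameters: the number of parts inside the cover and the two sizes in the mixed part. The construction behind Theorem~\ref{thm:lgw} uses one part for the cover, and the additional construction of~\cite{LGW} uses two.

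These two constructions and the Tur\'an $k$-graph on $ks+k-1$ vertices do not suffice for all $s$. Take $k=3$, $\ell=4$ and $s=0.3n$. Their edge counts, divided by $n^3$, tend to $0.049$, $0.0525$ and $0.0455\ldots$, respectively. Now take three parts of size $0.2n$ with weight $1/2$, and one part of size $0.4n$ with weight $0$. This gives
\[
\lambda_{3,4}(0.3)\ge0.2^3+3\cdot0.2^2\cdot0.4=0.056.
\]
The example is a multipartite version of Frankl's family of all triples with at least two vertices in a fixed $(2s+1)$-set~\cite{Frankl}. Without the clique constraint, that family is never larger than the better of the two constructions in the Erd\H os Matching Conjecture.

Two questions remain open. First, we have no closed form for $\lambda_{k,\ell}$. Is the maximum always attained with all weights in $\{0,1/i\}$ for some $i\le k$? Second, for $3$-chromatic $F$ we have not determined $\ex(n,\{F,M_{s+1}\})$ when $n-2s<n^{1-\delta}$. Theorem~\ref{thm:sharp} shows that new constructions occur there.

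\end{document}
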